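\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\al}{\alpha}
\newcommand{\PH}{PH^\infty_{\mathrm{vol}}(k,M)}

\begin{document}

\title[Abelian actions with compact center foliation]{A short proof of the
Damjanovi\'c--Xu dichotomy for partially hyperbolic abelian actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damjanovi\'c and Xu proved that, under irreducibility, bunching and
quasiconformality assumptions, a volume preserving partially hyperbolic
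$\ZZ^k$-action with compact center leaves either fibers smoothly over an Anosov
action or has a pathological center foliation. We give a short proof. In coarse
Lyapunov directions of dimension at least two, one formula defines a measurable
norm that both the dynamics and the center-stable holonomies preserve up to
scale. Smoothness follows with no study of the disintegration of volume along the
center. In one-dimensional directions it follows from Poincar\'e recurrence. We
also obtain their dichotomy for circle extensions of maximal Cartan actions
without using global rigidity theorems for higher rank actions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns volume preserving partially hyperbolic $\ZZ^k$-actions whose
center leaves are compact. The first question about such an action is whether the
projection to the space of center leaves is smooth. If it is, the action is an
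extension of an Anosov action, and much more is known about those. A priori the
projection is only continuous, and it can be singular with respect to
volume~\cite{SW}.

For a single diffeomorphism, rigidity results of this kind are due to Avila, Viana
and Wilkinson \cite{AVW1,AVW2}, for an absolutely continuous one-dimensional
center, and to Butler and Xu \cite{BX}, for uniformly quasiconformal stable and
unstable bundles of dimension at least two. Damjanovi\'c and Xu \cite{DX} treated
actions in which each coarse Lyapunov distribution is the unstable bundle of an
element that is uniformly quasiconformal on it. Their main result,
Theorem~\ref{main} below, says that the projection is as regular as the bunching
allows, unless the center foliation is pathological. They deduced the following
dichotomy, which is stated precisely in Section~\ref{ss:path}.

\begin{maintheorem}[\cite{DX}]\label{intro}
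If the center foliation of a $C^\infty$ conservative circle extension over a
maximal Cartan action is not pathological then, up to a finite cover and a finite
index subgroup, the action is smoothly conjugate to the product of a linear Anosov
action on a torus with an action by rotations.
\end{maintheorem}

We give short proofs of both theorems. The other results of \cite{DX} are not
discussed here.

The difficulty in Theorem~\ref{main} is to show that center holonomies between
unstable leaves are smooth. The proof in \cite{DX} builds on the scheme of
\cite{BX}, as do the later papers \cite{XZ,Ab}. One shows first that the
holonomies are quasiconformal. An induction over a flag of foliations then gives
Lebesgue disintegration of volume along the center. Next, the measurable
derivative of the center holonomy is shown to commute with the linear holonomies
of the derivative cocycle, so that center holonomy is linear in suitable charts.
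Finally, center-stable holonomy is shown to be $C^1$ and to preserve a continuous
conformal structure.

We keep only the first of these steps. Quasiconformal maps are differentiable
almost everywhere, and that is enough to write down a measurable conformal
structure which is holonomy invariant \emph{by construction}; see
\eqref{eq:norm}. It is constant in linearizing charts on almost every unstable
leaf, so the holonomy between two typical leaves is conformal. The two leaves can
be chosen independently of each other, which is why nothing needs to be known
about conditional measures on center leaves. When the unstable leaves are lines,
Lebesgue disintegration is part of the hypothesis. In that case Poincar\'e
recurrence makes a typical center holonomy a limit of its own blow-ups at a point
of differentiability, so it is linear.

Several ideas are borrowed. The quasiconformality of the holonomies
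(Lemma~\ref{qc}) and the measure on pairs in Section~\ref{s:one} come from
\cite{BX}. Invariant measurable conformal structures go back to Sullivan \cite{Su}
and Tukia \cite{Tu}. They were applied to Anosov systems by Kanai \cite{Kan},
Sadovskaya \cite{Sa} and Fang \cite{Fa}, and Lemma~\ref{hopf} is the usual
Lusin--Hopf argument of that theory. Blowing up at a point of differentiability is
familiar from Mostow rigidity. The passage from holonomies to foliations in
Section~\ref{ss:assemble} is standard and close to \cite{BX,DX}. For
Theorem~\ref{intro}, the proof in \cite{DX} quotes the global rigidity theorem of
Rodriguez Hertz and Wang \cite{RHW} and a cocycle rigidity theorem. We replace
both by one elementary lemma, based on the geometric method of Katok, Ni\c tic\u a
and T\"or\"ok \cite{KNT,NT}.

\section{Setting and statements}

\subsection{Partially hyperbolic actions}
We follow the terminology of \cite{DX}. Let $M$ be a closed connected manifold
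with a smooth probability volume $\nu$. A diffeomorphism is \emph{partially
hyperbolic} if it preserves a continuous splitting $TM=E^s\oplus E^c\oplus E^u$,
with $E^s,E^u\ne0$, and some positive iterate $F$ satisfies
$|DFv^s|<1<|DFv^u|$ and $|DFv^s|<|DFv^c|<|DFv^u|$ for all $x\in M$ and all unit
vectors $v^*\in E^*_x$.

Let $\al$ be a $C^\infty$ action of $\ZZ^k$ that preserves $\nu$, is ergodic, and
preserves a continuous splitting $TM=E_T\oplus E^c$. We call $a\in\ZZ^k$ a
\emph{partially hyperbolic element} if $\al(a)$ is partially hyperbolic with
center $E^c$ and $E^s_a\oplus E^u_a=E_T$. The Lyapunov exponents of $\al$ on $E_T$
are linear functionals on $\RR^k$, and their kernels cut $\RR^k$ into \emph{Weyl
chambers}. Summing the Oseledets spaces of positively proportional functionals
gives the \emph{coarse Lyapunov distributions} $E^1,\dots,E^n$. We write
$\al\in\PH$ if every chamber contains a partially hyperbolic element.

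Such an action is \emph{maximal Cartan} if $k\ge2$, $n=k+1$, every $E^i$ is
one-dimensional, and the $n$ functionals are in general position.\footnote{That
is, any $k$ of them are linearly independent, so that there are $2^{k+1}-2$
chambers. This is the sense in which the condition is used in \cite{DX}.}

\subsection{Pathological center foliations and the precise form of
Theorem~\ref{intro}}\label{ss:path}
A \emph{center foliation} $W^c$ is an invariant foliation tangent to $E^c$. It is
\emph{uniformly compact} if its leaves are compact and have finite holonomy
groups. The volume has \emph{Lebesgue disintegration} along $W^c$ if, in foliation
boxes, almost all its conditional measures are equivalent to the Riemannian
volumes of the plaques. The foliation is \emph{pathological} if there is a
one-dimensional $E^i$ such that either $\nu$ does not have Lebesgue disintegration
along $W^c$, or the center holonomies inside the leaves tangent to $E^i\oplus E^c$
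are not all absolutely continuous.

A \emph{conservative circle extension over a maximal Cartan action} is a maximal
Cartan action $\al\in\PH$ with a one-dimensional uniformly compact center
foliation.

\begin{prop}[Precise form of Theorem~\ref{intro}]\label{precise}
For such an action exactly one of the following holds.
\begin{enumerate}
\item $W^c$ is pathological.
\item The restriction of $\al$ to a finite index subgroup has a lift to a finite
cover of $M$ that is $C^\infty$ conjugate to the product of a linear Anosov action
on a torus with an action on the circle by rotations.
\end{enumerate}
\end{prop}

\subsection{Main assumptions}
The \emph{eccentricity} of a linear isomorphism $B$ of normed spaces is
$\|B\|\,\|B^{-1}\|$. A diffeomorphism $f$ is \emph{uniformly quasiconformal} on an
invariant bundle $E$ if the eccentricity of $Df^m|E_x$ is bounded over $x\in M$
and $m\in\ZZ$. This is automatic if $\dim E=1$. Bunching is recalled in
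Section~\ref{ss:bunch}. The conditions on $\al\in\PH$ are:
\begin{itemize}
\item[(A)] For each $i$ there is a partially hyperbolic element $a_i$ with
$E^u_{a_i}=E^i$ such that $f_i=\al(a_i)$ is uniformly quasiconformal on $E^i$.
\item[(B)] Either $\al$ is $r$-bunched with $r\ge1$, or $\dim E^c=1$.
\item[(B$'$)] Either $\al$ is $r$-bunched for every $r$, or $\dim E^c=1$.
\item[(C)] There is a center foliation $W^c$ whose leaves are compact and have
trivial holonomy.
\end{itemize}

\subsection{Reduction to fiber bundle extensions}
We say that $\al$ is a \emph{$C^r$ fiber bundle extension} of a $C^r$ action
$\bar\al$ on a $C^r$ manifold $N$ if a $C^r$ submersion $\pi:M\to N$ satisfies
$\pi\circ\al=\bar\al\circ\pi$. A $C^\infty$ extension is \emph{isometric} if $\al$
preserves a smooth family of Riemannian metrics on the fibers.

\begin{maintheorem}\label{main}
Let $\al\in\PH$ satisfy \textup{(A), (B)} and \textup{(C)}. Then one of the
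following holds.
\begin{enumerate}
\item Some $E^i$ is one-dimensional and $\nu$ does not have Lebesgue
disintegration along $W^c$. In particular, $W^c$ is pathological.
\item The action $\al$ is a $C^r$ fiber bundle extension of the induced action
$\bar\al$ on $N=M/W^c$, which is Anosov and satisfies \textup{(A)}. In addition:
\begin{enumerate}
\item under \textup{(B$'$)} the extension is $C^\infty$;
\item under \textup{(B$'$)}, if $\dim E^i>1$ for every $i$, the coarse Lyapunov
foliations of $\bar\al$ are $C^\infty$;
\item if $\dim E^c=1$ the extension is isometric.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

\begin{remark}
This is \cite[Theorem 2]{DX} with a sharper first alternative: we never assume
that center holonomies are absolutely continuous.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{s:basic} states the general facts that we quote, and
Section~\ref{s:prelim} sets up the holonomies. Theorem~\ref{main} is proved in
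Section~\ref{s:high} when every $E^i$ has dimension at least two, and in
Section~\ref{s:one} otherwise. Section~\ref{s:cartan} proves Theorem~\ref{intro}.

\section{Basic notions and quoted facts}\label{s:basic}

\subsection{Invariant foliations and bunching}\label{ss:bunch}
Let $f$ be a $C^\infty$ partially hyperbolic diffeomorphism. The bundles $E^s,E^u$
are H\"older and uniquely integrable, and the foliations $W^s,W^u$ have uniformly
$C^\infty$ leaves. The foliation $W^u$ is \emph{absolutely continuous}: a Borel
set has zero volume if and only if it has zero leaf volume in $W^u(x)$ for almost
every $x$. See \cite{BP,HPS}.

\begin{fact}[{\cite[Theorem 1]{BB}}]\label{coherent}
If $f$ has a uniformly compact center foliation $W^c$, then there are invariant
foliations $W^{cu}$ and $W^{cs}$ tangent to $E^c\oplus E^u$ and $E^c\oplus E^s$.
The first is subfoliated by $W^c$ and $W^u$, the second by $W^c$ and $W^s$.
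\end{fact}

For a positive iterate $F$ of $f$ put $s=\|DF|E^s\|$, $u=\|(DF|E^u)^{-1}\|$ and
$c_\pm=\|(DF|E^c)^{\pm1}\|$. Then $f$ is \emph{$r$-bunched} if, for some $F$, the
functions $sc_-^r$, $uc_+^r$, $sc_-c_+^r$ and $uc_+c_-^r$ are everywhere less
than $1$. An action is $r$-bunched if every chamber contains an $r$-bunched
partially hyperbolic element. If $\dim E^c=1$, then $f$ is $1$-bunched. If $Df$
preserves a continuous metric on $E^c$, then $f$ is $r$-bunched for every $r$.

\begin{fact}[\cite{HPS,PSW}; see also \cite{Wi}]\label{bunch}
If $f$ is as in Fact~\ref{coherent} and is $r$-bunched with $r\ge1$, then $W^c$,
$W^{cu}$ and $W^{cs}$ have uniformly $C^{r'}$ leaves for some non-integer $r'>r$.
Inside a leaf of $W^{cu}$, the unstable holonomies between center leaves are
$C^1$.
\end{fact}

\begin{fact}[Linearization, {\cite[Proposition 4.1]{Sa}}]\label{lin}
If $f$ is uniformly quasiconformal on $E^u$, there are $C^\infty$ diffeomorphisms
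$\Phi_x:E^u_x\to W^u(x)$, depending continuously on $x$ in the $C^\infty$
topology, with $\Phi_x(0)=x$, $D_0\Phi_x=\mathrm{Id}$ and
$f\circ\Phi_x=\Phi_{fx}\circ Df$.
\end{fact}

\subsection{Regularity along foliations}
A continuous map is \emph{uniformly $C^{r'}$ along} a foliation if its
restrictions to plaques have locally uniformly bounded $C^{r'}$ norms.

\begin{fact}[Journ\'e \cite{Jo}]\label{journe}
Let $r'>1$ be a non-integer. Take two transverse continuous foliations of
complementary dimensions with uniformly $C^{r'}$ leaves. A map that is uniformly
$C^{r'}$ along both is $C^{r'}$, with local bounds depending only on these data.
\end{fact}

\subsection{Quasiconformal maps}
Let $d\ge2$. A homeomorphism $g$ between domains of $\RR^d$ is
\emph{quasiconformal} if
\[
\sup_x\ \limsup_{t\to0}\
\frac{\max_{|v|=t}|g(x+v)-g(x)|}{\min_{|v|=t}|g(x+v)-g(x)|}<\infty .
\]
Local quasiconformality is unaffected by smooth changes of coordinates.

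\begin{fact}[{\cite[\S\S32--34]{Va}, \cite{IM}}]\label{qcfact}
A locally quasiconformal map $g$ has an invertible derivative almost everywhere,
and both $g$ and $g^{-1}$ preserve null sets. If $Dg$ is a similarity almost
everywhere, then $g$ is a M\"obius map when $d\ge3$, and is holomorphic or
antiholomorphic when $d=2$.
\end{fact}

A bounded family of maps of this last kind, defined on a ball, has bounded
derivatives of each order on the concentric ball of half the radius. This follows
from the formula for a M\"obius map, or from Cauchy's estimates.

\section{Preliminaries}\label{s:prelim}

In Sections \ref{ss:quot}, \ref{ss:hol}, \ref{ss:conf} and \ref{s:one}, $f$ is a
$C^\infty$ partially hyperbolic diffeomorphism that preserves $\nu$, satisfies (C)
and is uniformly quasiconformal on $E^u$. We choose the metric so that $Df$
expands $E^u$ and contracts $E^s$ in one step. We write $Df^m_x$ for $Df^m|E^u_x$,
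fix a bound $\kappa$ for the eccentricity of these maps, and put $d=\dim E^u$.

\subsection{The space of center leaves}\label{ss:quot}
By Reeb stability, $\pi:M\to N=M/W^c$ is a locally trivial fibration over a
compact topological manifold. Small discs transverse to $W^c$ serve as charts for
$N$. The foliations $W^{cu}$ and $W^{cs}$ cut each such disc in two transverse
foliations, which center holonomy preserves. They therefore descend to foliations
$\bar W^u$ and $\bar W^s$ of $N$ with local product structure.

\begin{lemma}\label{lift}
The map $\pi$ sends each leaf of $W^u$ homeomorphically onto a leaf of $\bar W^u$,
and likewise for $W^s$.
\end{lemma}

\begin{proof}
By transversality and compactness, $\pi$ maps each unstable disc of some fixed
radius homeomorphically onto a neighborhood of uniform size in a leaf of
$\bar W^u$. So $\pi(W^u(x))$ is open and closed in $\bar W^u(\pi x)$. Two points
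of $W^u(x)$ in the same fiber enter one such disc under backward iteration, so
they are equal.
\end{proof}

\subsection{Holonomies}\label{ss:hol}
A \emph{box} is an open set $R\subset N$ with product coordinates for $\bar W^u$
and $\bar W^s$. The lifts of its $\bar W^u$-plaques to unstable leaves are the
\emph{unstable plaques over $R$}. Any two of them are related by a homeomorphism,
the \emph{$cs$-holonomy}: project to $R$, slide along $\bar W^s$-plaques, and
lift. If the two plaques have the same projection, this is the \emph{center
holonomy}.

Fix a small $\varepsilon>0$, let $W^s_\varepsilon(x)$ be the closed stable disc of
radius $\varepsilon$, and put
\[
\cE=\{(x,y):\pi y=\pi x\}\ \subset\
\cP=\{(x,y):\pi y\in\pi(W^s_\varepsilon(x))\}.
\]
Both sets are compact and are mapped into themselves by $f\times f$. For
$(x,y)\in\cP$ the same recipe gives an embedding $h_{xy}$ of a neighborhood of $x$
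in $W^u(x)$, of uniform size, into $W^u(y)$, with $h_{xy}(x)=y$. So for some
$\delta>0$ the maps
\[
g_{xy}=\Phi_y^{-1}\circ h_{xy}\circ\Phi_x:\ \{v\in E^u_x:|v|\le\delta\}\to E^u_y
\]
are defined and injective, fix $0$, and are jointly continuous in $(x,y,v)$.
Invariance of the foliations gives
\begin{equation}\label{eq:equiv}
g_{f^mx,f^my}(Df^m_xv)=Df^m_y\,g_{xy}(v)
\qquad\text{if } m\ge0 \text{ and } |Df^m_xv|\le\delta .
\end{equation}
From now on boxes are taken so small that every $cs$-holonomy $h$ satisfies
$(x,h(x))\in\cP$ and agrees with $h_{x,h(x)}$ near $x$, for each $x$ in its
domain.

\subsection{Regularity along coarse Lyapunov foliations}
Let $\al$ satisfy (A), (B) and (C), with $r=1$ for now if $\dim E^c=1$. The
bundles $E^i=E^u_{a_i}$ are continuous, and we write $W^i$ for the unstable
foliation of $f_i$. For $j\ne i$ we have $E^j\subset E^s_{a_i}$ almost everywhere,
hence everywhere. Thus $E^s_{a_i}=\bigoplus_{j\ne i}E^j$, and $W^j$ subfoliates
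$W^s_{f_i}$ by unique integrability. Partially hyperbolic elements in the same
chamber have the same foliations $W^u,W^s$, and so the same $W^{cu},W^{cs}$. Hence
the conclusions of Fact~\ref{bunch} hold for every $f_i$, with a common
non-integer $r'>r$.

\begin{lemma}[cf.\ {\cite[Lemma 4.9]{KS}}]\label{multi}
A map on an open subset of $M$ that is uniformly $C^{r'}$ along each of
$W^1,\dots,W^n,W^c$ is $C^{r'}$.
\end{lemma}

\begin{proof}
The transverse intersections $V_j=W^{cs}_{f_1}\cap\dots\cap W^{cs}_{f_j}$ are
foliations with uniformly $C^{r'}$ leaves, where $V_0=\{M\}$ and $V_n=W^c$. Each
leaf of $V_{j-1}$ carries the complementary foliations $V_j$ and $W^j$. Apply
Fact~\ref{journe} for $j=n,\dots,1$.
\end{proof}

\section{Proof of Theorem \ref{main}: all $E^i$ of dimension at least
two}\label{s:high}

\subsection{Smoothness of center-stable holonomy}\label{ss:conf}
The next proposition assumes nothing about $E^s$, about bunching, or about the
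disintegration of $\nu$ along $W^c$.

\begin{prop}\label{high}
If $d\ge2$, the $cs$-holonomies over a box $R$ are $C^\infty$, with bounds that
are uniform over compact subsets of $R$. In particular, center holonomies are
uniformly $C^\infty$.
\end{prop}

\begin{lemma}\label{qc}
The $cs$-holonomies are locally quasiconformal. There is a constant $K$ that
bounds the eccentricity of their derivatives wherever these exist and are
invertible.
\end{lemma}

\begin{proof}
Put $\delta'=\delta/(2\kappa\sup\|Df\|)$. Since $\cP$ is compact, there are
$c,C>0$ such that $|g_{xy}(v)|\le C$ for $|v|\le\delta$, and $|g_{xy}(v)|\ge c$
for $\delta'\le|v|\le\delta$. Let $v,w\in E^u_x$ satisfy $|v|\le2|w|\le\delta$ and
$w\ne0$. Take the largest $m\ge0$ with $2|w|\,\|Df^m_x\|\le\delta$. Then
$|Df^m_xv|\le\delta$ and $\delta'\le|Df^m_xw|\le\delta$, so by \eqref{eq:equiv}
\[
|g_{xy}(v)|\le C\,\|(Df^m_y)^{-1}\|
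\le\frac{\kappa C}{\|Df^m_y\|}\le K\,|g_{xy}(w)|,
\qquad K=\kappa C/c .
\]
This applies at every point of every $cs$-holonomy. Because of the factor $2$, it
bounds the ratio in the definition of quasiconformality in any nearly isometric
charts. It also bounds the eccentricity of the derivative by $K$.
\end{proof}

A linear isomorphism of normed spaces is \emph{conformal} if its eccentricity is
$1$, that is, if it is a multiple of an isometry.

\begin{lemma}\label{norm}
There are an $f$-invariant Borel set $X$, of full measure in every unstable leaf,
and a Borel family of norms $\|\cdot\|_x$ on $E^u_x$, $x\in X$, uniformly
comparable to the Riemannian norm, such that for these norms:
\begin{enumerate}
\item $Df_x$ is conformal for $x\in X$;
\item if $h$ is a $cs$-holonomy with an invertible derivative at $x$, and
$x,h(x)\in X$, then $D_xh$ is conformal.
\end{enumerate}
\end{lemma}

\begin{proof}
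Cover $N$ by finitely many boxes $R_j$, and take a continuous partition of unity
$\psi_j$ with $\operatorname{supp}\psi_j\subset R_j$. Fix an unstable plaque $T_j$
over $R_j$. Let $p_j:\pi^{-1}R_j\to T_j$ be the map whose restriction to each
unstable plaque is the $cs$-holonomy onto $T_j$. All derivatives below are taken
along $W^u$. Let $X$ be the set of $x$ such that $p_j$ has an invertible
derivative at $f^mx$ for all $m\in\ZZ$ and all $j$ with $\pi f^mx\in R_j$. By
Lemma~\ref{qc} and Fact~\ref{qcfact}, $X$ has full measure in every leaf.

Write $\langle B\rangle=|\det B|^{-1/d}B$, and note that
$\langle BB'\rangle=\langle B\rangle\langle B'\rangle$. For $x\in X$ and
$v\in E^u_x$ define
\begin{equation}\label{eq:norm}
\|v\|_x=\limsup_{m\to+\infty}\ \sum_j\psi_j(\pi f^mx)\,
\bigl|\langle D_x(p_j\circ f^m)\rangle\,v\bigr| .
\end{equation}
Each sum is a norm lying between $(K\kappa)^{-1}|v|$ and $K\kappa|v|$, so the same
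is true of the upper limit. Shifting $m$ by one gives
$\|\langle Df_x\rangle v\|_{fx}=\|v\|_x$, which proves (1).

For (2) let $y=h(x)$. The points $\pi f^mx$ and $\pi f^my$ approach each other
along $\bar W^s$. So for large $m$, if either of them is in
$\operatorname{supp}\psi_j$, they lie in the same stable plaque of $R_j$, and
$p_j\circ f^m\circ h=p_j\circ f^m$ near $x$. Moreover
$\psi_j(\pi f^mx)-\psi_j(\pi f^my)\to0$. The chain rule now gives
$\|\langle D_xh\rangle v\|_y=\|v\|_x$.
\end{proof}

Call $x\in X$ \emph{good} if $D_v\Phi_x$ is conformal from $\|\cdot\|_x$ to
$\|\cdot\|_{\Phi_x(v)}$ for almost every $v\in E^u_x$.

\begin{lemma}\label{hopf}
Almost every point is good. In particular, good points are dense.
\end{lemma}

\begin{proof}
By absolute continuity of $W^u$ we have $\nu(X)=1$. Lusin's theorem gives compact
sets $\Lambda_1\subset\Lambda_2\subset\dots\subset X$, with $\nu(\Lambda_l)\to1$,
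on which the norms vary continuously. By Birkhoff's theorem, the backward orbit of
almost every point visits some $\Lambda_l$ with frequency greater than $1/2$. Let
$x$ and $y=\Phi_x(v)$ be two such points. Then for some $l$, along a sequence
$m\to+\infty$, the points $f^{-m}x$ and $f^{-m}y$ both lie in $\Lambda_l$ and have
a common limit. Put $v_m=Df^{-m}_xv$. By Fact~\ref{lin},
\[
Df^{-m}_y\circ D_v\Phi_x=D_{v_m}\Phi_{f^{-m}x}\circ Df^{-m}_x .
\]
By Lemma~\ref{norm}(1), the maps $D_v\Phi_x$ and $D_{v_m}\Phi_{f^{-m}x}$ have the
same eccentricity for the new norms. Since $v_m\to0$, the second map tends to the
identity along our sequence, so this eccentricity is $1$. By absolute continuity,
this applies to almost every $v$ for almost every $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{high}]
Let $x,y$ be good points over $R$, and let $h$ be the $cs$-holonomy between their
unstable plaques. We do not require $h(x)=y$. The map
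$g=\Phi_y^{-1}\circ h\circ\Phi_x$ is locally quasiconformal. Since $g^{-1}$
preserves null sets, for almost every $v$ all three factors of
\[
D_vg=(D_{g(v)}\Phi_y)^{-1}\circ D_{\Phi_x(v)}h\circ D_v\Phi_x
\]
are conformal. So $D_vg$ is conformal from the fixed norm $\|\cdot\|_x$ to the
fixed norm $\|\cdot\|_y$. It is then a similarity for the inner products defined
by the John ellipsoids of these norms (the ellipsoids of largest volume in the
unit balls). These inner products are uniformly comparable to the Riemannian ones.
For them, $g$ is M\"obius, holomorphic or antiholomorphic by Fact~\ref{qcfact}.

If $\pi x$ and $\pi y$ stay in a compact subset of $R$, then $g$ is defined and
uniformly bounded on a ball of fixed radius about $0$. So its derivatives of each
order are uniformly bounded on the ball of half that radius. The map $g$ depends
continuously on $(x,y)$, and pairs of good points are dense. By the
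Arzel\`a--Ascoli theorem the same bounds hold for all pairs.
\end{proof}

\subsection{Regularity of the center foliation and end of the
proof}\label{ss:assemble}
If $\dim E^i>1$ for all $i$, then Proposition~\ref{high}, applied to each $f_i$,
gives:
\begin{equation}\label{eq:star}
\text{for each $i$, center holonomies between $W^i$-leaves are uniformly
$C^\infty$.}
\end{equation}
We now deduce alternative (2) of Theorem~\ref{main}. Except in part (b), we use
only \eqref{eq:star}, and not the dimensions of the $E^i$.

Let $T$ be a small smooth disc transverse to $W^c$, and let $P$ be the local
projection onto $T$ along center plaques. Fix $i$ and a point $x$ near $T$, and
let $S$ be the plaque of $W^{cu}_{f_i}$ through $x$. The projection
$q:S\to W^i(x)$ along center plaques is constant along $W^c$ and is a center
holonomy along $W^i$. By Fact~\ref{journe} it is $C^{r'}$, uniformly in $x$. Its
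derivative vanishes on $E^c$. On $E^i$ it is uniformly invertible, because the
inverse of a center holonomy is again one. So $q|_{T\cap S}$ has a uniformly
$C^{r'}$ local inverse, and this inverse is the restriction of $P$ to the
$W^i$-plaque of $x$.

Thus $P$ is uniformly $C^{r'}$ along each $W^i$ and constant along $W^c$. By
Lemma~\ref{multi} it is $C^{r'}$. Since $P|_T$ is the identity, $P$ is a
submersion near $T$. Hence the transverse discs form a $C^{r'}$ atlas on $N$, in
which $\pi$ is a $C^{r'}$ submersion and $\bar\al$ is a $C^{r'}$ action.

By Lemma~\ref{lift} each $W^i$ projects to a foliation $\bar W^i$, whose tangent
bundle is $\bar E^i=D\pi(E^i)$. The isomorphisms $D\pi:E_T(x)\to T_{\pi x}N$ and
their inverses are uniformly bounded, and they intertwine $D\al$ with $D\bar\al$.
So the $\bar E^i$ are the coarse Lyapunov distributions of $\bar\al$ for
$\pi_*\nu$. For the same reason $\bar\al(a_i)$ is Anosov, has unstable bundle
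$\bar E^i$, and is uniformly quasiconformal on it. This proves the first assertion
of (2). It also proves (a) when $\al$ is $r$-bunched for every $r$.

Suppose that $\dim E^c=1$. The case $r=1$ shows that $\pi$ is a $C^1$ submersion.
So the conditional probabilities of $\nu$ on the fibers have continuous positive
densities. By uniqueness of disintegration and continuity, $\al$ permutes these
probabilities. Viewed as length elements, they form a continuous invariant metric
on $E^c$ in which every fiber has length $1$. Hence $\al$ is $r$-bunched for every
$r$. It follows that $\pi$ is $C^\infty$, and then so is this metric. This
completes (a) and proves (c).

For (b), consider the maps $p_j$ from the proof of Lemma~\ref{norm} for $f=f_i$.
They are constant along $W^{cs}$-plaques, and along $W^u$-plaques they are
uniformly smooth diffeomorphisms by Proposition~\ref{high}. By Fact~\ref{journe}
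they are smooth submersions. They descend to smooth submersions of the boxes
$R_j$, with kernel $\bigoplus_{l\ne i}\bar E^l$. So these $n$ bundles are smooth.
Each $\bar E^l$ is the intersection of $n-1$ of them, and is smooth too. \qed

\section{Proof of Theorem \ref{main}: some $E^i$ of dimension one}\label{s:one}

Suppose that some $E^i$ is one-dimensional and that alternative (1) fails, so that
$\nu$ has Lebesgue disintegration along $W^c$. By Section~\ref{ss:assemble} it
suffices to prove \eqref{eq:star}. Proposition~\ref{high} does so for the indices
with $\dim E^i>1$. For the others, apply the next proposition to $f_i$.

\begin{prop}\label{one}
Suppose that $d=1$, that $\nu$ has Lebesgue disintegration along $W^c$, and that
unstable holonomies between center leaves are $C^1$. Then $g_{xy}$ is linear for
every $(x,y)\in\cE$. In particular, center holonomies are uniformly $C^\infty$.
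\end{prop}

\begin{lemma}\label{zoom}
Let $g:[-\delta,\delta]\to\RR$ be injective and differentiable at $0$, with
$g(0)=0$ and $g'(0)\ne0$. Suppose that $b_m\,g(t/c_m)\to g(t)$ for all $t$, where
$b_m,c_m\in\RR$ and $|c_m|\to\infty$. Then $g$ is linear.
\end{lemma}

\begin{proof}
We have $g(t)/g(\delta)=\lim g(t/c_m)/g(\delta/c_m)=t/\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{one}]
Let $\nu_z$, $z\in N$, be the conditional probabilities of $\nu$ on the fibers.
Almost all of them are equivalent to Riemannian volume. Hence the probability
\[
\mu=\int_N\nu_z\times\nu_z\ d(\pi_*\nu)(z)
\]
has full support in $\cE$. It is invariant under $f\times f$ and under the flip
$(x,y)\mapsto(y,x)$.

We claim that $g_{xy}'(0)$ exists and is nonzero for $\mu$-almost every pair. Fix
$x_0\in M$. For each $y_0\in W^c(x_0)$ the map $h_{x_0y_0}$ is monotone, hence
differentiable almost everywhere. By Fubini's theorem, almost every $x$ near $x_0$
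in $W^u(x_0)$ is a point of differentiability of $h_{x_0y_0}$ for almost every
$y_0$. The map $y_0\mapsto y=h_{x_0y_0}(x)$ is the unstable holonomy from
$W^c(x_0)$ onto $W^c(x)$, so it sends null sets to null sets. Also
$h_{xy}=h_{x_0y_0}$ near $x$. For these $x$, therefore, $g'_{xy}(0)$ exists for
almost every $y\in W^c(x)$. By absolute continuity of $W^u$ and of the $\nu_z$, it
exists $\mu$-almost everywhere. By flip invariance so does $g'_{yx}(0)$. Since
$g_{yx}\circ g_{xy}$ is the identity near $0$, both derivatives are nonzero.

By Poincar\'e recurrence, for $\mu$-almost every pair we have
$(f^mx,f^my)\to(x,y)$ along a sequence $m\to+\infty$. Trivialize $E^u$ by unit
vectors near $x$ and near $y$, so that $Df^m_x$ and $Df^m_y$ become numbers $c_m$
and $b_m$, with $|c_m|\to\infty$. By \eqref{eq:equiv} and continuity,
\[
b_m\,g_{xy}(t/c_m)=g_{f^mx,f^my}(t)\longrightarrow g_{xy}(t).
\]
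Lemma~\ref{zoom} shows that $g_{xy}$ is linear. Linearity is a closed condition
and $\mu$ has full support, so $g_{xy}$ is linear for all $(x,y)\in\cE$. The
slopes are bounded by compactness, so the maps
$h_{xy}=\Phi_y\circ g_{xy}\circ\Phi_x^{-1}$ are uniformly $C^\infty$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}\label{noerg}
Ergodicity served only to define the bundles $E^i$. So the proof still applies
after passing to a finite index subgroup and lifting to a finite cover.
\end{remark}

\section{Proof of Theorem \ref{intro}}\label{s:cartan}

We prove Proposition~\ref{precise}. If (2) holds, vectors tangent to the circle
factor have bounded orbits, so they span the lift of $E^c$. Then $W^c$ is smooth,
and (1) fails. Conversely, assume that $W^c$ is not pathological, so that $\nu$
has Lebesgue disintegration along it.

\subsection{Reduction to an isometric extension}
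The $n=k+1$ Lyapunov functionals $\chi_i$ satisfy a single linear relation
$\sum c_i\chi_i=0$, and every $c_i$ is nonzero. The only sign patterns of
$(\chi_1,\dots,\chi_n)$ that occur in no chamber are therefore
$\pm(\operatorname{sign}c_i)_i$. The two constant patterns do not occur, because
every chamber contains a partially hyperbolic element. So all the others occur,
and (A) holds.

The action lifts to the finite cover of $M$ formed by the orientations of
$E^1,\dots,E^n,E^c$. Replace $M$ by a component of this cover and $\ZZ^k$ by the
stabilizer $A$ of that component. Lebesgue disintegration is a local property, so
it persists. All these bundles now have invariant orientations, and we check that
(C) holds (cf.\ \cite{Bo}). On a small transversal to a center leaf, the
foliations $W^{cs}_{f_i}$ trace $n$ transversely oriented foliations of
codimension one. Their local leaf spaces are intervals, and together they separate
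points. A center holonomy germ acts on each interval as an increasing germ of
finite order, hence trivially. So the germ is the identity.

By Theorem~\ref{main} and Remark~\ref{noerg}, $\al$ is a smooth isometric
extension of $\bar\al$, with oriented fibers of length $1$. Thus $M\to N$ is a
smooth principal $\TT$-bundle, where $\TT=\RR/\ZZ$, and $\al$ commutes with $\TT$.

The Franks--Newhouse theorem \cite{Fr,Ne} says that an Anosov diffeomorphism with
one-dimensional unstable bundle is topologically conjugate to a hyperbolic toral
automorphism. Let $H:N\to\TT^n$ be such a conjugacy for $\bar\al(a_1)$.
Homeomorphisms commuting with a hyperbolic automorphism are affine \cite{AP}, and
they permute its finitely many fixed points. After shrinking $A$ to a finite index
subgroup and replacing the $a_i$ by multiples, we therefore have
\[
H\circ\bar\al(a)=L(a)\circ H\quad(a\in A),\qquad L:A\to GL(n,\ZZ).
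\]
Each $L(a_i)$ is expansive, hence hyperbolic, and $H$ sends the leaves of
$\bar W^i$ to its unstable lines. Let $e_i\in\RR^n$ span their direction. By
commutativity $L(a)e_i=\lambda_i(a)e_i$ for some $\lambda_i(a)\in\RR$. We have
$|\lambda_i(a_i)|>1>|\lambda_j(a_i)|$ for $j\ne i$, so $e_1,\dots,e_n$ is a basis.

\subsection{Abelian extensions}
Let $Q\to N$ be either the principal $\TT$-bundle $M$, or the principal
$\RR$-bundle $N\times\RR$ with the action
$(z,t)\mapsto(\bar\al(a)z,t+\beta(a,z))$ given by a H\"older cocycle $\beta$. In
both cases we write $G$ for the structure group and $\al$ for the action of $A$.

\begin{lemma}\label{flat}
There are an $L$-invariant finite index subgroup $\Gamma\subset\ZZ^n$, a
homomorphism $c:A\to G$, and a $G$-equivariant finite covering
$\Psi:\RR^n/\Gamma\times G\to Q$ lying over $H^{-1}$, such that
\[
\al(a)\Psi(v,\theta)=\Psi(L(a)v,\theta+c(a)).
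\]
If $G=\RR$, then $\Gamma=\ZZ^n$. If $Q=M$, then $\Psi$ maps the lines of direction
$e_i$ to the leaves of $W^i$.
\end{lemma}

\begin{proof}
Give $Q$ a $G$-invariant metric, and use $H$ to identify $N$ with $\TT^n$. Since
$\al$ commutes with $G$, distinct points of one fiber are never asymptotic. For
$p\in Q$ over $z$, let $\varphi^i_t(p)$ be the unique point over $z'=z+te_i$ that
is asymptotic to $p$ under backward iteration of $\al(a_i)$. In $M$ this is the
point of $W^i(p)$ over $z'$. In $N\times\RR$ it is found by adding to the second
coordinate the locally uniformly convergent series
\[
\sum_{m\ge1}\bigl[\beta(a_i,\bar\al(-ma_i)z')-\beta(a_i,\bar\al(-ma_i)z)\bigr].
\]
So $\varphi^i$ is continuous. By uniqueness it is a flow, it commutes with $G$,
and $\al(a)\varphi^i_t=\varphi^i_{\lambda_i(a)t}\al(a)$. As $Q/G$ is compact, it
follows that $p$ and $\varphi^i_tp$ are forward asymptotic under $\al(a)$ whenever
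$|\lambda_i(a)|<1$.

Given $i\ne j$, choose $l\notin\{i,j\}$; this is possible because $n\ge3$. The
points $\varphi^i_s\varphi^j_tp$ and $\varphi^j_t\varphi^i_sp$ lie in one fiber,
and both are asymptotic to $p$ under $\al(a_l)$. So they are equal. The flows
therefore combine into an action $\varphi$ of $\RR^n$ that covers the translations
of $\TT^n$ and satisfies $\al(a)\varphi_v=\varphi_{L(a)v}\al(a)$.

For $w\in\ZZ^n$ the map $\varphi_w$ preserves each fiber and commutes with the
transitive action of $\RR^n\times G$. Hence it is the translation by a single
element $\rho(w)\in G$. The homomorphism $\rho$ satisfies $\rho\circ L(a)=\rho$.
Its kernel $\Gamma$ is thus $L$-invariant and contains $(L(a_1)-I)\ZZ^n$, which
has finite index. So $\rho$ has finite image, and $\rho=0$ if $G=\RR$. Choose
$p_0$ over $0$, define $c$ by $\al(a)p_0=p_0+c(a)$, and put
$\Psi(v,\theta)=\varphi_v(p_0)+\theta$.
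\end{proof}

\subsection{Smoothness of the conjugacy}
Fix $i$ and apply Lemma~\ref{flat} to the H\"older cocycle
$\beta(a,z)=\log\|D\bar\al(a)|\bar E^i_z\|$. Writing $\Psi(Hz,0)=(z,u(z))$, we get
$\beta(a,\cdot)=u\circ\bar\al(a)-u+c(a)$. Measure the length $|J|$ of an arc $J$
of $\bar W^i$ with the continuous norm $e^{-u}|\cdot|$. Then $\bar\al(a_i)$
multiplies $|J|$ by a constant $\sigma>1$, and it multiplies the Euclidean length
$|H(J)|$ by $|\lambda_i(a_i)|$. Iterating $J$ until its length lies in
$[1,\sigma]$ and using compactness, we find
\[
|H(J)|\asymp|J|^\gamma,\qquad \gamma=\log|\lambda_i(a_i)|/\log\sigma,
\]
with uniform constants. Cutting a unit arc into $m$ equal parts gives
$1\asymp m^{1-\gamma}$ for all $m$. So $\gamma=1$, and $H$ is bi-Lipschitz along
$\bar W^i$.

Let $\Phi_x$ be the linearizing charts of $f_i$ on $M$. Define a continuous family
of injective maps $g_x:E^i_x\to\RR$, with $g_x(0)=0$, by
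$H\pi\Phi_x(t)=H\pi(x)+g_x(t)e_i$. Then
$g_{f_ix}(Df_i\,t)=\lambda_i(a_i)g_x(t)$. By the bi-Lipschitz property and
absolute continuity of $W^i$, the derivative $g_x'(0)$ exists and is nonzero for
$\nu$-almost every $x$. As in Section~\ref{s:one}, Poincar\'e recurrence and
Lemma~\ref{zoom} show that $g_x$ is linear for almost every $x$, and hence for
every $x$. So $H\circ\pi$ is uniformly $C^\infty$ along $W^i$, with nonzero
derivative.

Finally apply Lemma~\ref{flat} to $Q=M$, and let $(v,\theta)$ be a local inverse
of $\Psi$. The component $v$ is a local lift of $H\circ\pi$, so it is uniformly
smooth along each $W^i$ and constant along $W^c$. The component $\theta$ is
constant along each $W^i$ and is arc length along $W^c$. By Lemma~\ref{multi},
$(v,\theta)$ is $C^\infty$. Its derivative maps $E^1,\dots,E^n,E^c$ onto the lines
spanned by $e_1,\dots,e_n,\partial_\theta$, so it is invertible. Thus $\Psi$ is a
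smooth finite covering of $M$, and $\al|_A$ lifts to the action
$(v,\theta)\mapsto(L(a)v,\theta+c(a))$ on $\RR^n/\Gamma\times\TT$. This proves
Proposition~\ref{precise} and Theorem~\ref{intro}. \qed

\end{document}
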